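\documentclass[10pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\MF}{\mathit{MF}}
\newcommand{\vit}{\mathit{vit}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Max Flow Vitality under Multiple Failures\\ in Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
We ask how much of the maximum $st$-flow survives when some edges or vertices of a network fail. Our networks are arbitrary, directed or undirected, with integer capacities.

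For every fixed $k$, we compute in almost-linear time a label of polylogarithmic size for each vertex. The max flow that survives any $k$ failures is recovered within a factor $1+\eps$ from the labels of the failed elements alone. This gives a sensitivity oracle of near-linear size and polylogarithmic query time, with polynomial dependence on $1/\eps$. For single failures, we find the exact vitality of every element whose loss destroys at least an $\eps$ fraction of the flow, at the cost of $O(\eps^{-1}\log^2 m)$ max flow computations. Some approximation is necessary in both results: exact answers for two failures need $\Omega(n^2)$ bits, and the largest edge vitality needs nearly quadratic time under the Strong Exponential Time Hypothesis.

\section{Introduction}

A maximum flow in a network with $n$ vertices, $m$ edges and polynomially bounded integer capacities can now be found in $m^{1+o(1)}$ time~\cite{chen,brand}. For undirected planar graphs, $O(n\log\log n)$ time suffices~\cite{italiano}.

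Much less is known about how the max flow reacts to failures. Wollmer~\cite{wollmer} asked in 1963 for the edge whose loss hurts the most. Ratliff, Sicilia and Lubore~\cite{ratliff} posed the same question for $k$ edges, and Wood~\cite{wood} proved it strongly NP-hard when $k$ is part of the input.

Fix a source $s$ and a sink $t$, and let $\MF$ be the value of a maximum $st$-flow. For a set $F$ of edges and vertices, let $\MF_F$ be this value once $F$ is removed. The difference $\vit(F)=\MF-\MF_F$ is the \emph{vitality} of $F$.

In general graphs, the vitalities of all single edges can be obtained from $O(n)$ max flow computations; see~\cite{aneja,ausiello} for undirected graphs and~\cite{baswana-bhanja} for directed graphs. Planarity allows much faster algorithms. Linear time is enough for $st$-planar graphs~\cite{ausiello}. Balzotti and Franciosa observed that the vulnerability of a network is governed by its elements of high vitality, and proved the following.

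\begin{theorem}[\cite{bf}]\label{th:bf}
In an undirected planar graph, the vitalities of all edges of capacity at most $c$ can be computed up to an additive error $\delta$ in $O(\frac c\delta n+n\log\log n)$ time. For the vertices of total incident capacity at most $c$, the time is $O(\frac c\delta n+n\log n)$.
\end{theorem}

For simultaneous failures there are too many sets to list, so one wants a \emph{sensitivity oracle}: a small data structure that reports $\MF_F$ quickly for any given $F$. With unit capacities and two failures, there are exact oracles of size $O(n^2)$~\cite{bbp}, and smaller ones for simple undirected graphs~\cite{bbr} and for small $\MF$~\cite{ahi}. The result closest to ours is due to Ahi \emph{et al.}~\cite{ahi}. For unit capacities and $k$ failures, their oracle has size $O(n\log n)$ and query time $O(\log n)$, with constants that depend on both $k$ and $\MF$. Multiple failures are also treated in~\cite{cks} through matroids, and in~\cite{asw} for strong connectivity. With general capacities we know of no earlier oracle of near-linear size and polylogarithmic query time, exact or $(1+\eps)$-approximate, even for two failures. For shortest paths, approximate oracles under multiple failures have been available for some time~\cite{ccfk}.

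\paragraph{Our contribution}
We give such an oracle for every fixed number of failures. Throughout, $G$ is a directed or undirected multigraph with capacities in $\{1,\ldots,U\}$, and $T(m)=m^{1+o(1)}\log(2U)$ is the cost of one max flow computation. The terminals $s$ and $t$ never fail. Our main result is the following.

\begin{theorem}\label{th:main}
Let $k\ge1$ and $0<\eps\le1$. There is a bound $\Gamma=(\eps^{-1}\log m)^{O(k^4)}\log(2U)$ such that in $\Gamma\cdot T(m)$ time we can assign a label of $\Gamma$ words to every vertex, with the following property. Given a nonempty set $F$ of at most $k$ edges and vertices, we compute in $\Gamma$ time an integer $\widetilde{\MF}_F\ge\MF_F$. With high probability,
\[
\widetilde{\MF}_F\le(1+\eps)\MF_F\qquad\text{for all such $F$ simultaneously.}
\]
The computation reads only the labels of the failed vertices and of the ends of the failed edges, and the capacities of the failed edges.
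\end{theorem}

Storing all labels gives an oracle of size $n\Gamma$, however dense $G$ is. The error is relative to the flow that \emph{survives}, which may be far smaller than $\MF$. In particular, the oracle decides whether $F$ disconnects $t$ from $s$. Since the guarantee covers all sets at once, queries may be chosen adaptively.

For single failures we get a better bound, and exact values where they matter.

\begin{theorem}\label{th:single}
For $0<\delta\le\MF$, in $O(\frac{\MF}{\delta}\,T(m)\log^2m)$ time we compute a value $\vit^\delta(x)\in[0,\vit(x)]$ for every edge and vertex $x$. With high probability, $\vit^\delta(x)=\vit(x)$ for every $x$ with $\vit(x)\ge\delta$.
\end{theorem}

Thus all elements responsible for at least one percent of the flow are found, with their exact vitalities, in almost-linear time. The main application of Theorem~\ref{th:bf} in~\cite{bf} takes $\delta$ to be a constant fraction of $\MF$. Theorem~\ref{th:single} extends it from undirected planar graphs to all directed graphs. On undirected planar graphs, Theorem~\ref{th:bf} remains faster.

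Approximation cannot be avoided in either result, and neither can a polynomial dependence on the accuracy.

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(a)] For $0<\eps<1$, any $(1+\eps)$-approximate oracle for two edge failures needs $\Omega(n\min\{n,\eps^{-1/2}\})$ bits on some directed graphs.
\item[(b)] Let $\gamma>0$. Under the Strong Exponential Time Hypothesis (SETH), the largest edge vitality of an undirected graph cannot be computed in $O(m^{2-\gamma})$ time. Nor can it be computed with additive error less than $\delta$ in $m^{1+o(1)}(\MF/\delta)^{1/2-\gamma}$ time.
\end{enumerate}
\end{theorem}

\paragraph{Small integer case}
When $\MF$ is small our results become exact. For fixed $k$, the dependence on $\MF$ is polynomial.

\begin{corollary}\label{cor:single}
If $\MF\ge1$, the vitalities of all edges and vertices can be computed deterministically in $O(\MF\cdot T(m)\log m)$ time.
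\end{corollary}

\begin{corollary}\label{cor:multi}
If $\MF\ge1$, Theorem~\ref{th:main} holds with $\Gamma=(\MF\cdot\log m)^{O(k^4)}$ and with exact answers, with high probability.
\end{corollary}

\paragraph{Our approach}
Let $S$ be a minimum cut of $G-F$. The preprocessing knows neither $F$ nor $S$. It adds edges of infinite capacity at random, hoping that none of them leaves $S$. This is the idea of \emph{flow-augmentation}, due to Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{kkpw}. Their success probability decays exponentially with the number of edges in the cut. Our cut may contain any number of light edges, so we need a different procedure, and we do not use their theorem.

We alternate two operations. The first draws a random path from a max flow and thins it to a sequence of vertices, called a \emph{track}, that crosses $S$ exactly once and does so at a failed edge. Sampling from a packing so as to cross an unknown cut few times goes back to Karger~\cite{karger}. The second operation compares two tracks and raises the max flow by a prescribed amount. Eventually the tracked edges lie together in a nearly minimum cut and account for almost all of the lost flow. This situation can be recognized by looking at two tracked edges at a time, an approximate version of a familiar property of minimum cuts~\cite{pq}. The answers to these pairwise tests are monotone along the tracks, so they fit in short labels.

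We compute them by divide and conquer over nested cuts. The same device appears in parametric max flow~\cite{ggt} and in Reif's planar algorithm~\cite{reif}.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:theory} develops tracks and the two operations, and Section~\ref{sec:slicing} gives the divide and conquer procedure. Theorem~\ref{th:single} is proved in Section~\ref{sec:single} and Theorem~\ref{th:main} in Section~\ref{sec:multi}. Section~\ref{sec:small} derives the corollaries, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusions} lists open problems.

\section{Max flow in general graphs}\label{sec:prelim}

We assume $m\ge n\ge4$. Logarithms are in base two, a word has $O(\log(mU))$ bits, and $[j]=\{1,\ldots,j\}$. High probability means probability at least $1-m^{-C}$, for a constant $C$ of our choice.

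A \emph{network} $N$ is a directed multigraph with terminals $s,t$ and capacities that are nonnegative integers or $\infty$. For a set $B$ of edges, $c(B)$ is its total capacity. A \emph{cut} is a set $X$ of vertices with $s\in X$ and $t\notin X$. We write $\out(X)$ for the set of edges leaving $X$, and $\capa_N(X)=c(\out(X))$. A cut is \emph{finite} if its capacity is. The max flow value $\MF(N)$ equals the minimum capacity of a cut~\cite{ff}. Cut capacity is submodular:
\begin{equation}\label{eq:submod}
\capa_N(X\cap Y)+\capa_N(X\cup Y)\le\capa_N(X)+\capa_N(Y).
\end{equation}
If $\MF(N)$ is finite, the \emph{excess} of a cut is $\ex(X)=\capa_N(X)-\MF(N)\ge0$. By~\eqref{eq:submod},
\begin{equation}\label{eq:subadd}
\ex(X\cap Y)\le\ex(X)+\ex(Y)\qquad\text{and}\qquad\ex(X\cup Y)\le\ex(X)+\ex(Y).
\end{equation}

Let $T(x)$ bound the time for an integral max flow on $x$ edges with integer capacities polynomial in $mU$. By~\cite{brand}, we may take $T(x)=x^{1+o(1)}\log(mU)$, deterministically. We assume that $T(x)/x$ is nondecreasing, that $T(2x)=O(T(x))$, and that $T(x)=\Omega(x\log x)$. Within this time we can also make the flow acyclic~\cite{st} and find the inclusion-minimal minimum cut, which is the set reachable from $s$ in the residual network. In computations, $\infty$ is represented by a number exceeding the sum of all finite capacities.

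\begin{remark}[Truncation, as in~\cite{bf}]\label{rem:trunc}
If $M\ge\MF_F$, then replacing every capacity $c(e)$ by $\min\{c(e),M\}$ does not change $\MF_F$. Indeed, a cut of $G-F$ either keeps its capacity or contains a truncated edge and still has capacity at least $M$.
\end{remark}

\subsection{Reduction to directed edges}\label{sub:reduction}

Replace each undirected edge by two opposite edges of the same capacity. Removing the undirected edge corresponds to removing both. At most one of the two leaves any given cut, so the vitality of the undirected edge is the larger of their vitalities.

Next, split each vertex $v\ne s,t$ into a vertex $v^-$ that receives its incoming edges and a vertex $v^+$ that emits its outgoing edges. Join them by an edge $v^-v^+$ of capacity $mU$. An acyclic flow sends at most $mU$ units through $v$, so no value $\MF_F$ changes. Removing $v$ corresponds to removing $v^-v^+$, and the label of $v$ will consist of those of $v^-$ and $v^+$.

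These steps multiply $n$, $m$, $k$ and $\log(mU)$ by constants. In Sections~\ref{sec:theory}--\ref{sec:small} we therefore assume that $G$ is directed and that only edges fail.

\section{Our theoretical results}\label{sec:theory}

Subsections~\ref{sub:paths} and~\ref{sub:tracks} show how to find a track through a failed edge. Subsection~\ref{sub:pairs} shows that tracked edges either lie in a common cut of small excess or allow us to raise the max flow.

\subsection{Random flow paths}\label{sub:paths}

\begin{lemma}\label{lem:path}
Let $N$ be a network with $m$ edges and $0<\MF(N)<\infty$. In $O(T(m))$ time we can draw a random simple $st$ path $P$ such that, for every finite cut $S$ and every $B\subseteq\out(S)$,
\[
\Pr[\text{every edge of $P$ leaving $S$ is in $B$}]\ \ge\ \frac{\MF(N)-c(\out(S)\setminus B)}{\MF(N)}.
\]
\end{lemma}
\begin{proof}
Discard the edges entering $s$ or leaving $t$, and compute an acyclic max flow $f$. Walk from $s$ until $t$ is reached, choosing each outgoing edge with probability proportional to its flow. By induction along a topological order and flow conservation, an edge $e$ is traversed with probability $f(e)/\MF(N)\le c(e)/\MF(N)$. Take a union bound over $\out(S)\setminus B$.
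\end{proof}

\subsection{Single-crossing tracks}\label{sub:tracks}

\begin{definition}
A \emph{track} is a sequence of distinct vertices that starts at $s$ and ends at $t$. Consecutive vertices need not be adjacent. A cut $X$ \emph{splits the track at $(u,v)$} if $v$ is the successor of $u$, all vertices up to $u$ are in $X$, and all vertices from $v$ on are outside $X$. To \emph{install} a track is to add an edge of infinite capacity from each of its vertices, except $s$, to its predecessor.
\end{definition}

When a track is installed, the cuts that split it keep their capacities and all other cuts become infinite.

A path that leaves $S$ several times is not split by $S$. The next lemma repairs this by keeping only some of the edges of the path, with very little information about $S$.

Let $\ell=\lceil\log n\rceil$ and let $P=(z_0,\ldots,z_L)$ be a simple $st$ path. Give the edge $z_iz_{i+1}$ the index $i$, written with $\ell$ bits. A \emph{mask} prescribes the values of at most $k-1$ of these bits, so there are at most $(2\ell+1)^{k-1}$ masks. For a mask $M$, the track $P|M$ consists of $s$, $t$ and the ends of all edges whose index agrees with $M$, in the order of $P$.

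\begin{lemma}\label{lem:mask}
If at most $k$ edges of $P$ leave the cut $S$, then there are a mask $M$ and an edge $uv$ of $P$ such that $S$ splits $P|M$ at $(u,v)$.
\end{lemma}
\begin{proof}
Put $z_i=t$ for $L<i\le2^\ell$. Call $i$ an \emph{exit} if $z_i\in S$ and $z_{i+1}\notin S$. There are at most $k$ exits.

We perform a binary search, keeping an interval of indices $[a,b)$ with $z_a\in S$ and $z_b\notin S$. Start with $[0,2^\ell)$. While $b-a>1$, let $g=(a+b)/2$. If $z_g\in S$, keep $[g,b)$ and drop $[a,g)$. Otherwise keep $[a,g)$ and drop $[g,b)$. The two halves are distinguished by one bit of the index. If the dropped half contains an exit, prescribe for this bit the value it has in the kept half.

The search ends at an exit $i^*$, which agrees with all prescriptions. The dropped halves are disjoint and do not contain $i^*$. Hence at most $k-1$ bits are prescribed, and they form a mask $M$.

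Let $i\ne i^*$ agree with $M$. Then $i$ lies in a dropped half that contains no exit. If $i<i^*$, this half is some $[a,g)$ with $z_a\in S$, so all of $z_a,\ldots,z_g$ are in $S$. If $i>i^*$, it is some $[g,b)$ with $z_b\notin S$, so none of $z_g,\ldots,z_b$ is in $S$. Therefore $S$ splits $P|M$ at $(z_{i^*},z_{i^*+1})$.
\end{proof}

\subsection{Vitality vs.\ pairs of vertices}\label{sub:pairs}

Let $N$ be a network with finite max flow. For vertices $x$ and $y$, define
\[
\kappa(x,y)=\min\{\ex(X): X\text{ is a cut},\ x\in X,\ y\notin X\},
\]
where the minimum of the empty set is $\infty$.

\begin{proposition}\label{prop:combine}
Let $u_1,v_1,\ldots,u_j,v_j$ be vertices with $\kappa(u_a,v_b)<\theta$ for all $a,b\in[j]$. Then some cut $X$ contains every $u_a$, contains no $v_b$, and has $\ex(X)\le j^2\theta$.
\end{proposition}
\begin{proof}
For $j=0$ take a minimum cut. Otherwise let $X_{ab}$ attain $\kappa(u_a,v_b)$, and put $X=\bigcup_a\bigcap_bX_{ab}$. The set $\bigcap_bX_{ab}$ contains $u_a$ and no $v_b$, so $X$ separates the vertices as required. By~\eqref{eq:subadd}, $\ex(X)\le\sum_{a,b}\ex(X_{ab})$.
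\end{proof}

Now let $\tau$ and $\tau'$ be tracks installed in $N$, possibly the same one. Every finite cut splits both. Hence, for $x$ on $\tau$ and $y$ on $\tau'$,
\begin{equation}\label{eq:mono}
\text{$\kappa(x,y)$ is nondecreasing as $x$ advances, and nonincreasing as $y$ advances.}
\end{equation}

\begin{definition}
For $\theta>0$, the \emph{table} of $(\tau,\tau',\theta)$ maps each vertex $y$ of $\tau'$ to the first vertex $\sigma(y)$ of $\tau$ with $\kappa(\sigma(y),y)\ge\theta$. To \emph{raise} $N$ along $(\tau,\tau',\theta)$ is to add, for each vertex $y\ne t$ of $\tau'$ with successor $y^+$, an edge of infinite capacity from $y$ to $\sigma(y^+)$.
\end{definition}

The vertex $\sigma(y)$ exists because $\kappa(t,y)=\infty$. By~\eqref{eq:mono}, $\kappa(x,y)<\theta$ holds exactly when $x$ comes strictly before $\sigma(y)$ on $\tau$.

\begin{proposition}\label{prop:raise}
Let $N'$ be obtained by raising $N$ along $(\tau,\tau',\theta)$. Then $\MF(N')\ge\MF(N)+\theta$. Moreover, let $S$ be a cut that splits $\tau$ at $(u,v)$ and $\tau'$ at $(u',v')$. If $\kappa(u,v')\ge\theta$ in $N$, then no new edge leaves $S$.
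\end{proposition}
\begin{proof}
Let $X$ be a finite cut of $N'$. It has the same capacity in $N$, and it splits $\tau'$ at some pair $(y,y^+)$. The new edge out of $y$ forces $\sigma(y^+)\in X$. So the excess of $X$ in $N$ is at least $\kappa(\sigma(y^+),y^+)\ge\theta$. This proves the first statement.

For the second, let $y\in S$ be on $\tau'$. Then $y^+$ is $v'$ or precedes it, and~\eqref{eq:mono} gives $\kappa(u,y^+)\ge\kappa(u,v')\ge\theta$. Hence $\sigma(y^+)$ is $u$ or precedes it, and so it lies in $S$.
\end{proof}

\section{Slicing a network along nested cuts}\label{sec:slicing}

Computing a table entry by entry would take many max flows on the whole network. We show that the relevant cuts are nested, so that each computation can be confined to a slice.

Let $\tau=(x_0,\ldots,x_p)$ and $\tau'=(y_0,\ldots,y_q)$ be installed in a network $N$ with $m$ edges and finite max flow. Let $\phi(i,j)=\MF(N)+\kappa(x_i,y_j)$ be the minimum capacity of a cut that contains $x_i$ and not $y_j$. When it is finite, the cuts attaining it are closed under intersection by~\eqref{eq:submod}. We call the smallest one $X(i,j)$.

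\begin{lemma}\label{lem:nested}
If $i\le i'$, $j\le j'$, and both $\phi(i,j)$ and $\phi(i',j')$ are finite, then $X(i,j)\subseteq X(i',j')$.
\end{lemma}
\begin{proof}
Write $X=X(i,j)$ and $X'=X(i',j')$. Both cuts split both tracks, so $x_i\in X'$ and $y_{j'}\notin X$. Thus $X\cap X'$ is admissible for $(i,j)$ and $X\cup X'$ is admissible for $(i',j')$. The latter gives $\capa_N(X\cup X')\ge\capa_N(X')$, and then~\eqref{eq:submod} gives $\capa_N(X\cap X')\le\capa_N(X)$. By minimality, $X\cap X'=X$.
\end{proof}

For cuts $A\subseteq B$, the \emph{slice} $N[A,B]$ is built as follows. Merge $A$ into $s$ and the complement of $B$ into $t$. Delete loops, edges entering $s$ and edges leaving $t$. Replace the edges from $s$ to $t$ by a single edge of the same total capacity. The cuts of the slice correspond to the cuts $X$ of $N$ with $A\subseteq X\subseteq B$, and they have the same capacities. We use three facts.
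\begin{itemize}
\item Suppose that $A\subseteq X(i,j)\subseteq B$ or that $\phi(i,j)=\infty$. Then one max flow in $N[A,B]$, with $x_i$ merged into $s$ and $y_j$ into $t$, gives $\phi(i,j)$ and, if it is finite, $X(i,j)$. If the merging identifies $s$ with $t$, the value is $\infty$.
\item For $A\subseteq X\subseteq B$, the slices $N[A,X]$ and $N[X,B]$ are obtained from $N[A,B]$ in time linear in its size.
\item All edges of $N[A,B]$ but one are incident to $B\setminus A$. So $O(n)$ slices whose sets $B\setminus A$ are disjoint have total size $O(m)$, and one max flow in each costs $O(T(m))$ in total.
\end{itemize}

\begin{lemma}\label{lem:slice}
\begin{enumerate}
\item[(a)] If $\tau=\tau'$ and all values $\phi(i,i+1)$ are finite, they can be computed in $O(T(m)\log n)$ total time.
\item[(b)] The table of $(\tau,\tau',\theta)$ can be computed in $O(T(m)\log^2n)$ time.
\end{enumerate}
\end{lemma}
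\begin{proof}
Both recursions start with $A=\{s\}$ and $B=V(N)\setminus\{t\}$.

(a) A call receives an interval of indices and a slice $N[A,B]$ such that $A\subseteq X(i,i+1)\subseteq B$ for every $i$ in the interval. It computes $X=X(i,i+1)$ and its capacity for the median $i$. It then recurses on the smaller indices with $N[A,X]$ and on the larger ones with $N[X,B]$. Lemma~\ref{lem:nested} preserves the invariant. There are $O(\log n)$ levels, and on each level the sets $B\setminus A$ are disjoint.

(b) Let $I(j)$ be the largest $i$ with $\phi(i,j)<\MF(N)+\theta$, or $-1$ if there is none. Then $\sigma(y_j)=x_{I(j)+1}$, and $I$ is nondecreasing by~\eqref{eq:mono}. A call receives an interval $J$ of indices, bounds $i_1\le i_2$, and a slice $N[A,B]$. The invariant is that, for all $j\in J$:
\begin{itemize}
\item $i_1\le I(j)\le i_2$;
\item $A\subseteq X(i,j)\subseteq B$ whenever $\max\{i_1,0\}\le i\le i_2$ and $\phi(i,j)$ is finite.
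\end{itemize}
Initially $J=\{0,\ldots,q\}$, $i_1=-1$ and $i_2=p-1$.

For the median $j$ of $J$, find $I(j)$ by binary search, using $O(\log n)$ max flows in the slice. If $I(j)=-1$, then $I$ is $-1$ on all smaller indices, and we recurse on the larger ones with the same bounds and slice. Otherwise compute $X=X(I(j),j)$. Recurse on the smaller indices with bounds $i_1,I(j)$ and slice $N[A,X]$, and on the larger ones with bounds $I(j),i_2$ and slice $N[X,B]$. Lemma~\ref{lem:nested} again preserves the invariant. Each of the $O(\log n)$ levels costs $O(T(m)\log n)$.
\end{proof}

\section{Computing the vitality of single elements}\label{sec:single}

\begin{lemma}\label{lem:onepath}
Given a simple $st$ path $P$ of $G$, in $O(T(m)\log n)$ time we compute a value $\alpha_P(e)\le\vit(e)$ for every edge $e$ of $P$. Equality holds if there is a minimum cut $S$ of $G-e$ such that $e$ is the only edge of $P$ leaving $S$.
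\end{lemma}
\begin{proof}
Install $P$ as a track. Each prefix of $P$ that omits $t$ is a finite cut, so Lemma~\ref{lem:slice}(a) applies. For the edge $e$ of index $i$, put $\alpha_P(e)=\MF-\phi(i,i+1)+c(e)$. The edge $e$ leaves $X(i,i+1)$, so $\MF_e\le\phi(i,i+1)-c(e)$. This means $\alpha_P(e)\le\vit(e)$.

If $e$ is the only edge of $P$ leaving $S$, then $S$ splits $P$ at the ends of $e$. Hence $\phi(i,i+1)\le\capa_G(S)=\MF_e+c(e)$, and equality follows.
\end{proof}

\begin{restate}{Theorem~\ref{th:single}}
For $0<\delta\le\MF$, in $O(\frac{\MF}{\delta}\,T(m)\log^2m)$ time we compute a value $\vit^\delta(x)\in[0,\vit(x)]$ for every edge and vertex $x$. With high probability, $\vit^\delta(x)=\vit(x)$ for every $x$ with $\vit(x)\ge\delta$.
\end{restate}
\begin{proof}
By Subsection~\ref{sub:reduction} it suffices to treat directed edges. Draw $\lceil(C+1)\frac{\MF}{\delta}\ln m\rceil$ independent paths by Lemma~\ref{lem:path}, and apply Lemma~\ref{lem:onepath} to each. Let $\vit^\delta(e)$ be the maximum of $0$ and of all values $\alpha_P(e)$ obtained for $e$.

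Suppose that $\vit(e)\ge\delta$, and fix a minimum cut $S$ of $G-e$. Since $\MF_e<\MF$, the edge $e$ leaves $S$. The other edges leaving $S$ have total capacity $\MF_e$. By Lemma~\ref{lem:path} with $B=\{e\}$, each path leaves $S$ only through $e$ with probability at least $\vit(e)/\MF\ge\delta/\MF$. So $\vit^\delta(e)\ne\vit(e)$ with probability at most $m^{-C-1}$. A union bound over the edges completes the proof.
\end{proof}

\section{Computing the vitality of sets}\label{sec:multi}

We may assume that $k\le m$ and that $1/\eps$ is an integer at most $mU+1$, since this accuracy already forces exact answers. A \emph{scale} is a number $\Lambda\in\{1,2,4,\ldots,2^{\lceil\log(mU)\rceil}\}$. For a scale $\Lambda$, let $G_\Lambda$ be $G$ with the capacities $\bar c(e)=\min\{c(e),2\Lambda\}$, and put
\[
\eta=\frac{\eps\Lambda}{4},\qquad
\theta_h=\frac{2^h\eta}{k^2},\qquad
h_0=\Big\lceil\log\frac{12k}{\eps}\Big\rceil .
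\]
Note that $k^2\theta_0=\eta$ and $k^2\theta_{h_0}\ge3k\Lambda$.

\subsection{Trials and records}

A \emph{trial} at scale $\Lambda$ starts with $N=G_\Lambda$ and runs phases $j=0,1,\ldots,k$. At the start of phase $j$, tracks $\tau_1,\ldots,\tau_j$ are installed. The phase has three steps.
\begin{enumerate}
\item Run \emph{rounds} $h=h_0,h_0-1,\ldots,0$. Round $h$ consists of $3k^2+1$ moves. Each move is chosen uniformly among $j^2+1$ options: do nothing, or raise the current network along $(\tau_a,\tau_b,\theta_h)$ for a pair $(a,b)\in[j]^2$.
\item Store a \emph{record}. It consists of $\Lambda$, the current value $\MF(N)$, the $j$ tracks, and the current tables $\sigma_{ab}$ of $(\tau_a,\tau_b,\theta_0)$ for all $a,b\in[j]$.
\item If $j<k$, draw a path $P$ in $N$ by Lemma~\ref{lem:path}, choose a mask $M$ uniformly, and install $\tau_{j+1}=P|M$.
\end{enumerate}
The trial stops early if $\MF(N)$ becomes infinite, or if it is zero when a path is needed. Records already stored are kept. Only infinite edges are ever added, so a finite cut of $N$ has the same capacity in $N$ and in $G_\Lambda$.

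Let $F$ be a set of at most $k$ edges, and consider a record with $j$ tracks. A sequence of distinct edges $e_1,\ldots,e_j$ of $F$, where $e_a=u_av_a$, \emph{fits} the record if
\begin{itemize}
\item $u_a$ and $v_a$ lie on $\tau_a$ for every $a$, and
\item $u_a$ comes strictly before $\sigma_{ab}(v_b)$ on $\tau_a$ for all $a,b\in[j]$.
\end{itemize}
The second condition says that $\kappa(u_a,v_b)<\theta_0$. For a fitting sequence, the number
\[
w=\MF(N)+\eta-\sum_{a=1}^j\bar c(e_a)
\]
is called an \emph{estimate} for $F$, provided that $w<2\Lambda$.

\begin{lemma}\label{lem:sound}
Every estimate for $F$ is at least $\MF_F$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:combine} gives a cut $X$ that all of $e_1,\ldots,e_j$ leave, with $\capa_N(X)\le\MF(N)+\eta$. These edges are distinct members of $F$, so $X$ has capacity at most $w$ in $G_\Lambda-F$. As $w<2\Lambda$, no edge leaving $X$ in $G_\Lambda-F$ has been truncated. Hence $X$ has capacity at most $w$ in $G-F$ as well.
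\end{proof}

\subsection{Finding a good estimate}

\begin{lemma}\label{lem:complete}
Let $F$ be a set of at most $k$ edges, and let $\Lambda$ be the smallest scale with $\Lambda\ge\MF_F$. A trial at scale $\Lambda$ yields an estimate for $F$ of value at most $\MF_F+2\eta$ with probability at least
\[
\rho=\Big((k^2+1)^{-(h_0+1)(3k^2+1)}\cdot\frac{\eps}{12k}\cdot(2\ell+1)^{-(k-1)}\Big)^{k}.
\]
\end{lemma}
\begin{proof}
Put $\mu=\MF_F$ and fix a minimum cut $S$ of $G-F$. The edges leaving $S$ in $G-F$ have total capacity $\mu\le\Lambda$, so they are not truncated. Hence
\begin{equation}\label{eq:capS}
\capa_{G_\Lambda}(S)\le\mu+2k\Lambda\le3k\Lambda .
\end{equation}
By Remark~\ref{rem:trunc}, every cut of $G_\Lambda-F$ has capacity at least $\mu$.

Say that the trial is \emph{faithful} during phase $j$ if $S$ is finite in $N$ and there are distinct edges $e_a=u_av_a$ of $F$, for $a\in[j]$, such that $S$ splits $\tau_a$ at $(u_a,v_a)$. The trial is faithful at the start of phase $0$. For a faithful trial, define the \emph{deficit}
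\[
D=\mu+\sum_{a=1}^j\bar c(e_a)-\MF(N)\ \le\ 3k\Lambda .
\]
Call a pair $(a,b)$ \emph{$h$-violated} if $\kappa(u_a,v_b)\ge\theta_h$ in the current network.

\medskip\noindent\emph{Claim 1. If no pair is $h$-violated, then $D\le k^2\theta_h$.}

By Proposition~\ref{prop:combine}, there is a cut $X$ that all the $e_a$ leave, with $\capa_N(X)\le\MF(N)+k^2\theta_h$. Its edges outside $F$ have capacity at least $\mu$ in $G_\Lambda$. So $\capa_N(X)\ge\mu+\sum_a\bar c(e_a)$, and the claim follows.

\medskip\noindent\emph{Claim 2. If a phase starts faithfully, some sequence of moves in Step~1 keeps the trial faithful and ends with $D<-\eta$ or with no $0$-violated pair.}

In round $h$, use the following rule. If $D\ge-\eta$ and some pair $(a,b)$ is $h$-violated, raise along $(\tau_a,\tau_b,\theta_h)$. Otherwise do nothing. By Proposition~\ref{prop:raise}, such a raise keeps $S$ finite and decreases $D$ by at least $\theta_h$.

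We show that each round $h$ ends with $D<-\eta$ or with no $h$-violated pair. Round $h$ starts with $D\le2k^2\theta_h$. For $h=h_0$ this follows from $D\le3k\Lambda$. For smaller $h$ it follows from the outcome of round $h+1$ and Claim~1. If the rule does nothing at some move, then the required condition already holds, and the network does not change for the rest of the round. Otherwise there are $3k^2+1$ raises, after which $D\le-(k^2+1)\theta_h<-\eta$. The case $h=0$ is the claim.

\medskip
The trial makes the moves of Claim~2 with probability at least $(k^2+1)^{-(h_0+1)(3k^2+1)}$, and with probability $1$ in phase $0$. Suppose it does. There are two cases.

\medskip\noindent$\bullet$ \emph{Case $D\ge-\eta$.} No pair is $0$-violated, so $e_1,\ldots,e_j$ fits the record of this phase. Its value is
\[
w=\mu-D+\eta\le\mu+2\eta\le\tfrac32\Lambda<2\Lambda .
\]
This is the required estimate.

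\medskip\noindent$\bullet$ \emph{Case $D<-\eta$.} Let $B$ be the set of edges of $F$ that leave $S$, other than $e_1,\ldots,e_j$. No infinite edge leaves $S$, so in $N$ the edges of $\out(S)\setminus B$ have total capacity
\[
\mu+\sum_a\bar c(e_a)=\MF(N)+D<\MF(N)-\eta .
\]
Since $\capa_N(S)\ge\MF(N)$, the set $B$ is nonempty, and hence $j<k$. Also $0<\MF(N)\le3k\Lambda$ by~\eqref{eq:capS}, so Step~3 is executed.

By Lemma~\ref{lem:path}, the path $P$ leaves $S$ only through $B$ with probability at least $\eta/(3k\Lambda)=\eps/(12k)$. In that event it leaves $S$ at most $k$ times. By Lemma~\ref{lem:mask}, with probability at least $(2\ell+1)^{-(k-1)}$ the cut $S$ then splits $P|M$ at the ends of an edge of $P$. This edge leaves $S$, so it belongs to $B$, and we call it $e_{j+1}$. Installing $P|M$ keeps $S$ finite. Thus phase $j+1$ starts faithfully.

\medskip
The second case cannot occur when $j=k$. So the first case is reached after at most $k$ successful executions of Step~3 and at most $k$ successful executions of Step~1 with $j\ge1$. Multiplying the conditional probabilities gives the bound $\rho$.
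\end{proof}

\subsection{Computational complexity of set vitality}

\begin{proof}[Proof of Theorem~\ref{th:main}]
At every scale, run $\lceil\rho^{-1}(k+C)\ln(2m)\rceil$ independent trials.

\emph{Labels and queries.} The label of a vertex $z$ contains $\MF$ and, for each record:
\begin{itemize}
\item the values $\Lambda$ and $\MF(N)$, and the number of tracks;
\item the position of $z$ on each track that contains it;
\item the position of $\sigma_{ab}(z)$ on $\tau_a$, for all $a,b$ such that $z$ lies on $\tau_b$.
\end{itemize}
This takes $O(k^2)$ words per record. Given $F$, we test for each record all sequences of distinct edges of $F$ of the right length. There are at most $k^k$ of them, and each test takes $O(k^2)$ time. The tests and the estimates use only the labels of the ends of these edges and their capacities. We return the minimum of $\MF$ and of all estimates, rounded down.

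\emph{Correctness.} By Lemma~\ref{lem:sound} and the integrality of $\MF_F$, the answer is at least $\MF_F$. There are at most $(2m)^k$ sets $F$. By Lemma~\ref{lem:complete} and a union bound, with probability at least $1-m^{-C}$ each of them has an estimate of value at most $\MF_F+\eps\Lambda/2$, where $\Lambda$ is the smallest scale with $\Lambda\ge\MF_F$. If $\MF_F\ge1$, then $\Lambda<2\MF_F$, so this value is at most $(1+\eps)\MF_F$. If $\MF_F=0$, then $\Lambda=1$, so the value is at most $1/2$ and is rounded down to $0$.

\emph{Cost.} Since $h_0=O(\log(2k/\eps))$, we have
\[
\rho^{-1}\le(2k/\eps)^{O(k^3\log2k)}(2\ell+1)^{k(k-1)}=(\eps^{-1}\log m)^{O(k^4)} .
\]
There are $O(\log(mU))$ scales. So the number of records, the label size and the query time are all $(\eps^{-1}\log m)^{O(k^4)}\log(2U)$.

A trial computes $O(k^3h_0)$ tables and at most $k$ random paths. Each raise or installation adds at most $n$ edges, so $N$ always has $O(k^3h_0m)$ edges. By Lemmas~\ref{lem:path} and~\ref{lem:slice}(b), a trial takes $(kh_0)^{O(1)}T(m)\log^2m$ time. The preprocessing bound follows.
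\end{proof}

\section{Small integer capacities}\label{sec:small}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Decompose an integral acyclic max flow into $\MF$ simple paths of one unit each, and apply Lemma~\ref{lem:onepath} to all of them. Let $\vit(e)>0$ and let $S$ be a minimum cut of $G-e$. At most $\MF_e<\MF$ of the paths leave $S$ through an edge other than $e$. So some path $P$ leaves $S$ only through $e$, and $\alpha_P(e)=\vit(e)$. Hence the vitality of every edge is the maximum of $0$ and of the values computed for it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
By Remark~\ref{rem:trunc} we may truncate all capacities at $\MF$. Apply Theorem~\ref{th:main} with $\eps=1/(\MF+1)$. With high probability every answer is an integer in $[\MF_F,\MF_F+1)$, and so equals $\MF_F$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{th:lower}(a)]
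Let $q$ be the largest integer with $\eps q^2<1$ and $2q+2\le n$. Given $R\subseteq[q]^2$, build a \emph{block} from two directed paths $a_0,\ldots,a_{q+1}$ and $b_0,\ldots,b_{q+1}$ with $a_0=b_0$ and $a_{q+1}=b_{q+1}$. Their edges have capacity $q^2$. Add a unit edge $a_ib_j$ for every $(i,j)\in R$.

Remove $a_xa_{x+1}$ and $b_yb_{y+1}$, where $0\le x,y\le q$. The max flow through the block becomes
\[
|\{(i,j)\in R: i\le x,\ j>y\}| .
\]
Indeed, each of these unit edges can be saturated, and they are the only edges leaving $\{a_0,\ldots,a_x,b_0,\ldots,b_y\}$. These counts determine $R$ by inclusion--exclusion. Each is at most $q^2$, so it is determined by any value between it and $1+\eps$ times it.

Put $\Theta(n/q)$ blocks in series between $s$ and $t$. An intact block can carry $q^2$ units, so the oracle reveals the set $R$ of every block. It therefore needs $\Omega(nq)$ bits on some input.
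\end{proof}

For part~(b) we adapt a gadget used for single-source max flow lower bounds~\cite{avy,kt}. The Orthogonal Vectors problem asks whether two sets $A,B$ of $r$ vectors in $\{0,1\}^d$ contain an orthogonal pair $a\in A$, $b\in B$. An algorithm running in $r^{2-\Omega(1)}d^{O(1)}$ time would refute SETH~\cite{williams}.

\begin{proof}[Proof of Theorem~\ref{th:lower}(b)]
We first build a directed graph on $\{s,t\}\cup A\cup B\cup[d]$.
\begin{itemize}
\item For $a\in A$, add an edge $e_a=sa$ of capacity $2r$ and two edges $at$ of capacity $r$. Add an edge $ja$ of capacity $r$ for each coordinate $j$ with $a_j=1$.
\item For $b\in B$, add a unit edge $sb$, and a unit edge $bj$ for each $j$ with $b_j=1$.
\end{itemize}
Clearly $\MF=2r^2$. Let $\nu(a)$ be the number of vectors of $B$ that are not orthogonal to $a$. Without $e_a$, we can still send $2r$ units through each other vertex of $A$ and $\nu(a)$ units through $a$. This is optimal, as shown by the cut whose sink side consists of $t$, $a$, the coordinates where $a$ is $1$, and those $\nu(a)$ vectors. Hence $\vit(e_a)=2r-\nu(a)$.

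To make the graph undirected we use a standard transformation, cf.~\cite{pr}. An edge of capacity $c$ incident to $s$ or $t$ becomes an undirected edge of capacity $2c$. Any other edge $xy$ of capacity $c$ becomes three undirected edges $sy$, $xy$, $xt$ of capacity $c$. These three contribute $3c$ to a cut that $xy$ leaves, and $c$ to any other cut. So every cut capacity is doubled and then increased by one fixed amount, with or without $e_a$.

Now $\vit(e_a)=4r-2\nu(a)$, while all other edges have capacity, and hence vitality, at most $2r$. So the largest vitality is $2r$ if there is no orthogonal pair, and at least $2r+2$ otherwise. The graph has $m=O(rd)$ edges and $\MF=O(r^2d)$. Either algorithm of the statement, the second with $\delta=1$, would solve Orthogonal Vectors in $r^{2-\Omega(1)}d^{O(1)}$ time.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

After almost-linear preprocessing, the effect of any fixed number of failures on the max flow of an arbitrary network can be estimated within a factor $1+\eps$ in polylogarithmic time. The single elements of high vitality can be listed, with their exact vitalities, in almost-linear time.

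Several questions remain. We do not know whether the exponent of $\log m$ in Theorem~\ref{th:main} can be made independent of $k$, or whether the construction can be derandomized within the same time. For single failures, the best exponent of $\MF/\delta$ lies between $1/2$ and $1$. It would also be interesting to replace $\MF/\delta$ by the ratio $c/\delta$ of Theorem~\ref{th:bf} in general graphs. Our results do not address the question raised in~\cite{bf} on the exact complexity of vitality in undirected planar graphs.

\begin{thebibliography}{99}\small

\bibitem{avy} A.~Abboud, V.~Vassilevska Williams, H.~Yu. Matching triangles and basing hardness on an extremely popular conjecture. \emph{SIAM J. Comput.} 47(3), 2018.

\bibitem{ahi} M.~Ahi, K.~Choudhary, S.~Pande, Pushpraj, L.~Saggi. Maximum-flow and minimum-cut sensitivity oracles for directed graphs. \emph{ITCS}, 2026.

\bibitem{asw} A.~Anand, T.~Saranurak, B.~Wang. Strong connectivity oracle for multiple failures via rooted flow-augmentation. arXiv:2611.10191, 2026.

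\bibitem{aneja} Y.~P. Aneja, R.~Chandrasekaran, K.~P.~K. Nair. Maximizing residual flow under an arc destruction. \emph{Networks} 38(4), 2001.

\bibitem{ausiello} G.~Ausiello, P.~G. Franciosa, I.~Lari, A.~Ribichini. Max flow vitality in general and $st$-planar graphs. \emph{Networks} 74(1), 2019.

\bibitem{bf} L.~Balzotti, P.~G. Franciosa. How vulnerable is an undirected planar graph with respect to max flow. arXiv:2201.13099, 2022.

\bibitem{baswana-bhanja} S.~Baswana, K.~Bhanja. Vital edges for $(s,t)$-mincut: efficient algorithms, compact structures, and optimal sensitivity oracles. \emph{ICALP}, 2024.

\bibitem{bbp} S.~Baswana, K.~Bhanja, A.~Pandey. Minimum+1 $(s,t)$-cuts and dual-edge sensitivity oracle. \emph{ACM Trans. Algorithms} 19(4), 2023.

\bibitem{bbr} S.~Baswana, K.~Bhanja, A.~Roy. Faster algorithm for second $(s,t)$-mincut and breaking quadratic barrier for dual edge sensitivity for $(s,t)$-mincut. \emph{ESA}, 2025.

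\bibitem{brand} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. \emph{FOCS}, 2023.

\bibitem{ccfk} S.~Chechik, S.~Cohen, A.~Fiat, H.~Kaplan. $(1+\eps)$-approximate $f$-sensitive distance oracles. \emph{SODA}, 2017.

\bibitem{chen} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{J. ACM} 72(3), 2025.

\bibitem{cks} K.~Choudhary, A.~Kumar, L.~Saggi. Sensitivity oracles for matroid packing, matroid covering, and matching problems with applications. arXiv:2609.01283, 2026.

\bibitem{ff} L.~R. Ford, D.~R. Fulkerson. Maximal flow through a network. \emph{Canad. J. Math.} 8, 1956.

\bibitem{ggt} G.~Gallo, M.~D. Grigoriadis, R.~E. Tarjan. A fast parametric maximum flow algorithm and applications. \emph{SIAM J. Comput.} 18(1), 1989.

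\bibitem{italiano} G.~F. Italiano, Y.~Nussbaum, P.~Sankowski, C.~Wulff-Nilsen. Improved algorithms for min cut and max flow in undirected planar graphs. \emph{STOC}, 2011.

\bibitem{karger} D.~R. Karger. Minimum cuts in near-linear time. \emph{J. ACM} 47(1), 2000.

\bibitem{kkpw} E.~J. Kim, S.~Kratsch, M.~Pilipczuk, M.~Wahlstr\"om. Directed flow-augmentation. \emph{STOC}, 2022.

\bibitem{kt} R.~Krauthgamer, O.~Trabelsi. Conditional lower bounds for all-pairs max-flow. \emph{ACM Trans. Algorithms} 14(4), 2018.

\bibitem{pq} J.-C. Picard, M.~Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Math. Programming Study} 13, 1980.

\bibitem{pr} J.-C. Picard, H.~D. Ratliff. Minimum cuts and related problems. \emph{Networks} 5(4), 1975.

\bibitem{ratliff} H.~D. Ratliff, G.~T. Sicilia, S.~H. Lubore. Finding the $n$ most vital links in flow networks. \emph{Management Science} 21(5), 1975.

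\bibitem{reif} J.~H. Reif. Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2n)$ time. \emph{SIAM J. Comput.} 12(1), 1983.

\bibitem{st} D.~D. Sleator, R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26(3), 1983.

\bibitem{williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348, 2005.

\bibitem{wollmer} R.~D. Wollmer. Some methods for determining the most vital link in a railway network. RAND Corporation, 1963.

\bibitem{wood} R.~K. Wood. Deterministic network interdiction. \emph{Math. Comput. Modelling} 17(2), 1993.

\end{thebibliography}

\end{document}
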